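# Cold Nuclear Matter Effects on $J/\psi$ Production with Extrinsic $P_T$: a Sharp Bound Relating $AA$ to $pA$ Collisions at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, with exact $g+g\to J/\psi+g$ kinematics, the suppression due to shadowing and absorption in $AA$ collisions is fixed by that in $pA$ collisions, up to an explicit error. At each rapidity and transverse momentum,
$$|R_{AA}(y)-R_{pA}(y)R_{pA}(-y)|\le K L^2 ,$$
where $L$ is the largest slope of the nuclear gluon ratio in $\ln x$. This holds for any shadowing parametrisation, absorption cross section and energy, under a convexity condition on the proton gluon. We find $K<0.72$ for the LO Colour-Singlet Model, and the optimal value $K=\pi^2/6-1$ for the amplitude used in data-driven nuclear PDF fits. We also derive the centrality dependence, a criterion for a dip of $R_{AA}$ at mid-rapidity, and a lower bound which survives coherent energy loss.

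## 1. Introduction

The $J/\psi$ is a classic probe of the Quark Gluon Plasma [1]. Its yield in nucleus-nucleus ($AB$) collisions is also modified by Cold Nuclear Matter (CNM) effects, so any statement on the hot medium requires a CNM baseline with a known error.

Rakotozafindrabe et al. [2] computed such a baseline at $\sqrt{s_{NN}}=2.76$ TeV. They used the *extrinsic* scheme [3], where the $J/\psi$ recoils against a gluon, rather than the *intrinsic* $2\to1$ scheme. They found a strong suppression in $p$Pb and a dip of $R_{\rm PbPb}$ at mid-rapidity. These results hold for one nuclear parton distribution (nPDF), EKS98, and three absorption cross sections. The nPDF uncertainty was left open. The extrinsic scheme has since been combined with an amplitude fitted to $pp$ data [4], and in this form it underlies nPDF reweightings [5] and global fits up to nCTEQ26 [6].

The usual way to avoid the nPDF uncertainty is the product rule
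$$R_{AB}(y)\simeq R_{pA}(-y)\,R_{pB}(y). \tag{1}$$
It is exact for gluon fusion in the intrinsic scheme, which is how ALICE justified it [7]. Vogt tested it numerically in the NLO Colour Evaporation Model [8]. Arleo and Peigné obtained it as an approximation for coherent energy loss and checked it numerically [9]. The related ratio $R_{\rm OO}/R_{p\rm O}^2$ [10] now supports the evidence for parton energy loss in oxygen collisions [11], and quarkonium data in these systems have appeared [12]. To our knowledge, the error of Eq. (1) has only been evaluated for specific inputs, and no general bound is known beyond $2\to1$ kinematics.

Here we prove such a bound in the extrinsic scheme. We do not predict $R_{pA}$. We show that, once it is known, the choices of nPDF and absorption hardly matter for $R_{AB}$. Section 2 sets up the framework and derives the basic inequality. Section 3 gives the results.

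## 2. Our approach

As in [2], we use gluon fusion, collinear factorisation and the probabilistic Glauber model. Nucleus $A$ moves towards positive rapidity. Unless stated otherwise, $y$, $P_T>0$ and $\sqrt{s_{NN}}$ are fixed. The factorisation scale $\mu_F$ depends only on $P_T$.

### 2.1. Partonic process for the $c\bar c$ production

Let $M$ be the $J/\psi$ mass, $m_T^2=M^2+P_T^2$, $r=P_T/m_T$ and $\tau=M^2/m_T^2=1-r^2$. If the recoiling gluon has rapidity $y+\eta$, momentum conservation gives
$$x_i=x_i^0e^{v_i},\qquad x^0_{1,2}=\frac{m_T\,e^{\pm y}}{\sqrt{s_{NN}}},\qquad v_{1,2}=\ln(1+re^{\pm\eta}). \tag{2}$$
Thus $v_1$ increases with $\eta$ and $v_2$ decreases. We set $z=\hat s/m_T^2=e^{v_1+v_2}\ge(1+r)^2$.

In $pp$ collisions, $\eta$ has the probability density
$$w(\eta)\propto G(x_1)\,G(x_2)\,d\hat\sigma/d\hat t ,$$
with $G(x)=xg(x,\mu_F)$. Averages $\langle\cdot\rangle$ and covariances refer to $w$. We make two assumptions.

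**(A1)** The local exponent $\lambda(x)=-d\ln G/d\ln x$ is non-negative and non-decreasing. An example is $G\propto x^{-a}(1-x)^b$ with any $a,b\ge0$.

**(A2)** As a function of $\eta$, $d\hat\sigma/d\hat t\propto h\,z^{-n}e^{-\Phi_3(\ln z)}$. Here $n>0$, $\Phi_3$ is convex and non-decreasing, and $1/Q\le h\le1$ for some constant $Q$.

A gluon density which obeys (A1) only up to a bounded factor is covered by moving that factor into $h$, at the cost of a larger $Q$. With $\alpha_i=n+\lambda(x_i^0)$, the assumptions give
$$w\propto h\,\exp\left[-\alpha_1v_1-\alpha_2v_2-\Phi_1(v_1)-\Phi_2(v_2)-\Phi_3(v_1+v_2)\right]. \tag{3}$$
For $i=1,2$, the function $\Phi_i(v)=-\ln G(x_i^0e^v)-\lambda(x_i^0)v$ is convex and non-decreasing. It is infinite for $x_i>1$.

Both amplitudes of interest obey (A2). The data-driven squared amplitude of [4] is $\hat s$ times a function of $P_T$. Since $d\hat\sigma/d\hat t=|\mathcal A|^2/16\pi\hat s^2$, it has $n=1$, $Q=1$ and $\Phi_3=0$.

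In the LO Colour-Singlet Model (CSM) used in [2], the cross section is [13]
$$\frac{d\hat\sigma}{d\hat t}\propto\frac{\hat s^2(\hat s-M^2)^2+\hat t^2(\hat t-M^2)^2+\hat u^2(\hat u-M^2)^2}{\hat s^2(\hat s-M^2)^2(\hat t-M^2)^2(\hat u-M^2)^2}.$$
In units of $m_T^2$, one has $M^2-\hat t=e^{v_1}$ and $-\hat t=re^{\eta}e^{v_2}$, and likewise for $\hat u$ with $\eta\to-\eta$. Hence
$$\frac{d\hat\sigma}{d\hat t}\propto\frac1{z^2}\left[1+\frac{2r^2\cosh2\eta}{(z-\tau)^2}\right]=\frac{2}{z^2}\left(\frac{z-1}{z-\tau}\right)^2h,\qquad h=1-\frac{\tau r^2}{(z-1)^2}.$$
Up to a constant, minus the logarithm of the factor multiplying $h$ is
$$2\ln z+2\sum_{k\ge1}\frac{1-\tau^k}{k}\,z^{-k}.$$
This is convex in $\ln z$, with slope $2-2r^2z/[(z-1)(z-\tau)]$. Both this slope and $h$ are smallest at $z=(1+r)^2$. So (A2) holds with
$$n=\frac{3+r}{2+r},\qquad Q=\frac{(2+r)^2}{3+4r+2r^2}. \tag{4}$$

### 2.2. Shadowing and nuclear absorption

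A nucleon at position $\mathbf r$ in $A$ contributes a local gluon ratio $R_g^A(x,\mu_F,\mathbf r)$ and a probability $S_A(\mathbf r)$ for the pair to survive absorption in $A$. Let $\mathcal R_A(x)$ be the average of $S_AR_g^A$ over the nuclear density. In minimum-bias collisions, the integral over the impact parameter makes the positions in $A$ and $B$ independent. Therefore
$$R_{Ap}=\langle\mathcal R_A(x_1)\rangle,\qquad R_{pB}=\langle\mathcal R_B(x_2)\rangle,\qquad R_{AB}=\langle\mathcal R_A(x_1)\mathcal R_B(x_2)\rangle ,$$
where $R_{Ap}(y)=R_{pA}(-y)$. The error of the product rule is thus a covariance:
$$\Delta\equiv R_{AB}-R_{Ap}R_{pB}={\rm Cov}\big(\mathcal R_A(x_1),\mathcal R_B(x_2)\big).$$

Our only nuclear input is a bound $|d\mathcal R_A/d\ln x|\le L_A$ on the accessible range of $x$, and likewise for $B$. For any functions $f_1,f_2$ of $\eta$,
$${\rm Cov}(f_1,f_2)=\tfrac12\iint d\eta\,d\eta'\,w(\eta)w(\eta')\,[f_1(\eta)-f_1(\eta')]\,[f_2(\eta)-f_2(\eta')]. \tag{5}$$
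The increments of $v_1$ and $v_2$ always have opposite signs, so
$$|\Delta|\le L_AL_B\,\kappa,\qquad\kappa\equiv-{\rm Cov}(v_1,v_2). \tag{6}$$
Eq. (5) also gives $\Delta\le0$ when both $\mathcal R$'s are non-decreasing. This is Chebyshev's inequality.

### 2.3. Correlation between the two gluons

We now prove that every weight of the form (3) satisfies
$$\kappa\le Q^2\,\Psi_1(\alpha_1+\alpha_2),\qquad\Psi_1(N)=\sum_{k\ge0}\frac1{(N+k)^2}. \tag{7}$$
The equality case is the textbook covariance of $\ln p$ and $\ln(1-p)$ for a beta-distributed $p$. The proof uses two classical tools, the beta–gamma decomposition and likelihood-ratio dependence [14]. A related trigamma bound, on the variance of a logarithm, is due to Bobkov and Madiman [15].

*Step 1: removing $h$.* In the representation (5) of $\kappa$, the integrand is non-negative. The normalised weight $w$ is at most $Q$ times the normalised weight without $h$. It is therefore enough to treat $h=1$, $Q=1$.

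*Step 2: massless kinematics.* Let $V_{1,2}=\ln(1+e^{\pm\zeta})$. Let $\zeta$ have a density proportional to $e^{-\alpha_1V_1-\alpha_2V_2-W(\zeta)}$, with $W$ convex and bounded below. We claim that
$$-{\rm Cov}(V_1,V_2)\le\Psi_1(N),\qquad N=\alpha_1+\alpha_2. \tag{8}$$

Introduce an independent variable $\Sigma$ with density $\exp(N\Sigma-e^\Sigma)/\Gamma(N)$. Its variance is $\Psi_1(N)$. Put $\xi_i=\Sigma-V_i$. Then $\xi_2-\xi_1=\zeta$ and $e^{\xi_1}+e^{\xi_2}=e^\Sigma$, and the Jacobian is 1. The joint density of $(\xi_1,\xi_2)$ is proportional to
$$\exp(\alpha_1\xi_1-e^{\xi_1})\,\exp(\alpha_2\xi_2-e^{\xi_2})\,e^{-W(\xi_2-\xi_1)}.$$

Take $\xi_1'>\xi_1$. As $W$ is convex, the conditional density of $\xi_2$ at $\xi_1'$, divided by that at $\xi_1$, is non-decreasing in $\xi_2$. The conditional mean of $\xi_2$ is then non-decreasing in $\xi_1$. Hence
$$0\le{\rm Cov}(\xi_1,\xi_2)=\Psi_1(N)+{\rm Cov}(V_1,V_2),$$
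which is Eq. (8).

*Step 3: switching on the mass.* Let $\nu_\tau$ be the probability law proportional to $e^{-\alpha_1v_1-\alpha_2v_2}d\eta$. At $\tau=0$ we write $\zeta,V_i$ for $\eta,v_i$. We increase $\tau$ at fixed $\alpha_i$ and follow each quantile of $\nu_\tau$. This defines an increasing map $\zeta\mapsto\eta$ which carries $\nu_0$ to $\nu_\tau$. We show that, under this map, *each $v_i$ is an increasing convex function of $V_i$ with slope at most 1*. By symmetry it suffices to consider $v_1$.

With $p=e^{-v_1}$, one has $e^{-v_2}=(1-p)/(1-\tau p)$ and $|d\eta|=dp/[p(1-p)]$. So $\nu_\tau$ has the density
$$f(p)\propto p^{\alpha_1-1}(1-p)^{\alpha_2-1}(1-\tau p)^{-\alpha_2},\qquad0<p<1 .$$
Let $q=p/(1-\tau p)$, and let $\bar q$ be its mean. Then $\partial_\tau\ln f=\alpha_2(q-\bar q)$, and a quantile moves according to
$$\partial_\tau p=p(1-p)\,\omega(p),\qquad\omega(p)=\frac{\alpha_2}{p(1-p)f(p)}\int_0^p(\bar q-q)f\,dp'.$$
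Differentiating the definition of $\omega$ gives
$$(1-p)(1-\tau p)(p\,\omega'+\alpha_1\omega)-\alpha_2(1-\tau)\,p\,\omega=\alpha_2\left[\bar q\,(1-\tau p)-p\right]. \tag{9}$$

The function $\omega$ is analytic at $p=0$, where the powers $p^{\alpha_1}$ cancel. It is analytic at $p=1$ for the same reason, because $\int_0^p=-\int_p^1$. Eq. (9) has no other singular point in the disc $|p|<1/\tau$. So $\omega=\sum_k\omega_kp^k$ converges in this disc, and $j_k\equiv(k+\alpha_1)\omega_k$ tends to zero.

Eq. (9) gives $j_0=\alpha_2\bar q>0$ and, for $k\ge1$,
$$j_{k+1}-j_k=\tau\,(j_k-j_{k-1})+\frac{\alpha_2(1-\tau)}{k+\alpha_1}\,j_k .$$
If some $j_k$ were negative, the sequence would have a negative minimum. There the left side would be non-negative and the right side negative. So all $j_k\ge0$. If $j_k>j_{k-1}$ for some $k$, all later increments would be non-negative, which contradicts $j_k\to0$. So the $j_k$, and hence the $\omega_k$, are non-increasing.

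It follows that $\partial_\tau v_1=\theta_\tau(v_1)$, where
$$\theta_\tau(v)=-\omega_0+\sum_{k\ge1}(\omega_{k-1}-\omega_k)\,e^{-kv}$$
is non-increasing and convex. Differentiating this flow with respect to its initial value gives
$$\frac{dv_1}{dV_1}=\exp\int_0^\tau\theta'_{\tau'}\big(v_1(\tau')\big)\,d\tau' .$$
The right side lies in $(0,1]$ and is non-decreasing in $V_1$, as required.

*Step 4: conclusion.* The $V_i$ are convex in $\zeta$. By Step 3 so are the $v_i$, and so is $W=\Phi_1(v_1)+\Phi_2(v_2)+\Phi_3(v_1+v_2)$. In the variable $\zeta$, the weight (3) is proportional to $e^{-W}\nu_0$, so Eq. (8) applies. The increments of $v_i$ are no larger than those of $V_i$. Eq. (5) then gives $\kappa\le-{\rm Cov}(V_1,V_2)\le\Psi_1(N)$. This proves Eq. (7).

## 3. Results and discussion

### 3.1. Minimum-bias collisions

Eqs. (6) and (7) give our main result. Under (A1) and (A2),
$$\boxed{\;|R_{AB}(y)-R_{pA}(-y)R_{pB}(y)|\le Q^2\,\Psi_1(\alpha_1+\alpha_2)\,L_AL_B\le K\,L_AL_B\;} \tag{10}$$
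with $K=Q^2\Psi_1(2n)$. The constant $K$ does not depend on the rapidity, the energy, the PDFs or the absorption.

The function $\Psi_1$ cannot be replaced by a smaller one. Take $G\propto x^{-\lambda}$, $d\hat\sigma/d\hat t\propto\hat s^{-n}$ and ratios $\mathcal R$ linear in $\ln x$. In the limit $M\ll P_T\ll\sqrt{s_{NN}}$ one has $W=0$. The $\xi_i$ are then independent, and the first inequality is saturated.

For the data-driven amplitude, the optimal constant is therefore
$$K=\Psi_1(2)=\pi^2/6-1\simeq0.645 .$$
For the CSM, Eq. (4) and $\Psi_1(N)<1/(N-\frac12)$ give
$$K<\frac{2(2+r)^5}{(10+3r)(3+4r+2r^2)^2}\le\frac{32}{45}<0.72 .$$
The middle expression decreases with $r$, because $8(1+r)(2+r)>5(3+4r+2r^2)$ on $[0,1]$. It tends to $6/13$ at large $P_T$. We do not claim that the CSM constant is optimal.

A slope $L=0.1$ lets the gluon ratio change by 0.23 per decade in $x$. Every such ratio, however deep its shadowing, gives $|\Delta|<0.0072$. For $L=0.2$, one has $|\Delta|<0.029$. By contrast, the choice of scheme affects $R_{pA}$ at first order in $L$. In the extremal example with $\alpha_1=\alpha_2=1$, one has $\langle v_2\rangle=1$, so the extrinsic and intrinsic values of $R_{pA}$ differ by $L$ itself.

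For a finite bin in $(y,P_T)$, the bound holds with the product averaged over the bin, using the $pp$ cross section as weight.

*Large $x$.* Fitted ratios can be steep in the EMC and Fermi-motion regions, which may be treated separately. Write $\mathcal R=\tilde{\mathcal R}+\delta$, with $\delta=0$ below some $x_*\ge2\max_ix_i^0$. Let $\tilde{\mathcal R}$ have slope at most $L$ and values in an interval of length $\Omega$. Define $\epsilon_A=\langle|\delta_A(x_1)|\rangle$, and likewise $\epsilon_B$. By Eq. (2), $x_1$ and $x_2$ never both exceed $x_*$. Expanding the covariance then gives
$$|\Delta|\le KL_AL_B+\Omega_B\epsilon_A+\Omega_A\epsilon_B+\epsilon_A\epsilon_B .$$

At $y=0$ and for $n\ge1$, the fraction of events with $x_1>x_*$ is at most $Qx_1^0/x_*$. To see this, take $\alpha_1=\alpha_2=1$ in Eq. (3), absorbing the excess in $\Phi_1=\Phi_2$. Then $e^{-V_1}$ is uniform under $\nu_0$, the even convex $W$ can only deplete the tails, and $v_1\le V_1$. At 2.76 TeV, with $m_T=4$ GeV and $x_*=0.1$, this fraction is below 2%. At forward rapidity, $\epsilon_A$ has to be evaluated.

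*More partons.* A weaker bound holds for any process $gg\to J/\psi+X$ with positive weights, without (A1) or (A2). One still has $v_i\ge0$ and $v_1+v_2=\ln z$. Put $f_1=[\mathcal R_A(x_1)-\mathcal R_A(x_1^0)]/L_A$, and likewise $f_2$, so that $|f_1\pm f_2|\le\ln z$. The identity $4\,{\rm Cov}(f_1,f_2)={\rm Var}(f_1+f_2)-{\rm Var}(f_1-f_2)$ gives
$$|\Delta|\le\tfrac14L_AL_B\,\big\langle\ln^2(\hat s/m_T^2)\big\rangle .$$

### 3.2. Centrality and rapidity dependence

Consider $AA$ collisions with a constant $\sigma_{\rm abs}$ and the usual inhomogeneous shadowing [3,16],
$$R_g(x,\mathbf r)=1+t(\mathbf r)\,[R_g(x)-1]\ge0 .$$
Here $t\ge0$ is the local thickness divided by its mean, and $L$ now bounds the slope of $R_g(x)$. Let $F(y)=\langle R_g(x_2)\rangle-1$. It is fixed by the minimum-bias $pA$ ratio through $R_{pA}=\overline S+\overline{St}\,F$, where bars denote averages over the nucleus.

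Let $g_0$, $g_1$ and $g_2$ be the averages of $S_1S_2$, $S_1S_2t_1$ and $S_1S_2t_1t_2$ over the binary collisions of a centrality class. The subscripts of $S$ and $t$ label the two nuclei. These three numbers depend only on the geometry and on $\sigma_{\rm abs}$. Multiplying the two local factors and applying Eq. (10) to $R_g$ gives
$$R_{AA}(y)=g_0+g_1[F(y)+F(-y)]+g_2F(y)F(-y), \tag{11}$$
with an error of at most $g_2KL^2$.

Now put $d_\pm=F(\pm y)-F(0)$. Up to an error of at most $2g_2KL^2$,
$$R_{AA}(y)-R_{AA}(0)=[g_1+g_2F(0)]\,(d_++d_-)+g_2\,d_+d_- . \tag{12}$$
The first bracket is the average of $S_1S_2t_1[1+t_2F(0)]$, so it is non-negative. If $R_{pA}$ is monotonic in $y$, then $d_+d_-\le0$. A dip deeper than the error then requires, at every centrality,
$$R_{pA}(y)+R_{pA}(-y)>2R_{pA}(0).$$
Conversely, a dip is guaranteed when the right side of Eq. (12) exceeds the error. A dip such as that found in [2] thus reflects the convexity of $R_{pA}(y)$, and strong shadowing alone does not imply it. It can be tested on $p$Pb data without an nPDF fit.

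### 3.3. Unequal energies and coherent energy loss

The $pA$ data often come from a higher energy, matched at equal $P_T$ and equal $x_2^0$. We denote the quantities at that energy by primes, so that $x_1^{0\prime}<x_1^0$. By (A1), the ratio
$$w/w'\propto G(x_1^0e^{v_1})/G(x_1^{0\prime}e^{v_1})$$
is non-increasing in $\eta$. Suppose that the $\mathcal R$'s are non-decreasing in $x$ and independent of the energy. Then $\mathcal R_B(x_2)$ is also non-increasing in $\eta$, and Chebyshev's inequality gives $R_{pB}\ge R'_{pB}$. The same holds for $A$, so
$$R_{AB}\ge R'_{Ap}R'_{pB}-KL_AL_B . \tag{13}$$
ALICE used 5.02 TeV data and $2\to1$ kinematics to estimate a baseline of $0.75\pm0.10\pm0.12$ for $2.5<y<4$ at 2.76 TeV [7]. Under the above conditions with $L=0.1$, and leaving bin effects aside, the extrinsic kinematics cannot lower such an estimate by more than 0.0072.

Finally we add coherent energy loss, neglecting $P_T$ broadening. This effect spoils the matching between energies by 10–20% [9], so we return to equal energies. Let $\sigma(y)$ be the $pp$ rapidity distribution, and let $R^0$ denote the ratios without energy loss. We apply the rapidity shifts of [9] to the shadowed cross sections:
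$$\sigma(y)R_{AB}(y)=\iint d\pi_A(a)\,d\pi_B(b)\;(\sigma R^0_{AB})(y+b-a).$$
The quenching weights $\pi_{A,B}$ may be any positive measures on $[0,\ln2]$. In $Ap$ and $pB$ collisions only the corresponding shift is present.

Assume that, within $\ln2$ of $y$, $\ln\sigma$ is concave, $R^0_{Ap}$ is non-decreasing and $R^0_{pB}$ is non-increasing. The $pp$ parametrisation of [9] is log-concave. With $\tilde y=y+b-a$, we then have
$$\sigma(y)\sigma(\tilde y)\ge\sigma(y-a)\sigma(y+b),\qquad R^0_{Ap}(\tilde y)\ge R^0_{Ap}(y-a),\qquad R^0_{pB}(\tilde y)\ge R^0_{pB}(y+b).$$
We apply Eq. (10) at $\tilde y$ and insert these three inequalities. The double integral factorises, and
$$\frac{R_{AB}(y)}{R_{pA}(-y)R_{pB}(y)}\ge1-\frac{KL_AL_B}{\min\,(R^0_{Ap}R^0_{pB})}, \tag{14}$$
where the minimum is over the same rapidity window. For $L=0.1$ and $R^0_{Ap}R^0_{pB}\ge0.4$, the double ratio is above 0.98. Under these conditions, no combination of shadowing, absorption and coherent energy loss can explain a smaller value.

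None of the bounds depends on the quarkonium mass or on the nucleus, except through the stated parameters. They apply equally to the $\Upsilon$ and to OO collisions. They do not cover quark-initiated channels, the negative weights of NLO subtractions, saturation effects beyond collinear factorisation, or comovers. Within the framework of [2], and for gluon ratios of moderate slope, the accuracy of the CNM baseline is set by the $pA$ measurements.
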